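\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d^*}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
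\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The number of sign changes of Hecke eigenvalues]{An asymptotic formula for the number of sign changes of Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f$ be a holomorphic or Maass cuspidal newform of any level, with Hecke eigenvalues $\lambda_f(n)$ scaled so that the functional equation of $\sum \lambda_f(n)n^{-s}$ relates $s$ to $1-s$. We assume that the $\lambda_f(n)$ are real, as they are when the nebentypus is trivial, and put
\[
N_f(x)=\#\{n\le x:\lambda_f(n)\ne0\}.
\]
A sign change is a pair of consecutive non-zero terms with opposite signs.

Kowalski, Lau, Soundararajan and Wu \cite{KLSW} studied the signs of $\lambda_f(n)$ in analogy with the values of a real character. The two signs are known to be equally frequent \cite{EK, MR}, and Lau and Wu \cite{LW} found $\gg x^{1/2}$ sign changes up to $x$ for holomorphic forms. Matom\"aki and Radziwi\l\l{} \cite[Theorem 1.2]{MR} proved that, for holomorphic and Maass forms of level one, the number of sign changes has the order of magnitude $N_f(x)$. J\"a\"asaari \cite{Jaa} has recently obtained the order of magnitude for self-dual forms on $\mathrm{GL}(3)$, and in higher rank under the Ramanujan conjecture. As observed in \cite{MR}, independence of neighbouring signs would make the proportion exactly one half. We prove that it is.

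\begin{thm}\label{th:main}
Let $f$ be a holomorphic or Maass cuspidal newform with real Hecke eigenvalues. As $x\to\infty$, the number of sign changes in $(\lambda_f(n))_{n\le x}$ is
\[
\Big(\frac12+o(1)\Big)N_f(x).
\]
\end{thm}

There is no averaging over $x$, no exceptional set of $x$, and no hypothesis on how often $\lambda_f(p)$ vanishes.

Call $f$ \emph{lacunary} if $\sum_{\lambda_f(p)=0}1/p=\infty$. By Serre \cite{Serre}, a holomorphic newform of weight at least two is lacunary exactly when it has complex multiplication. For Maass forms of level one, ruling out lacunarity is an open problem posed in \cite{MR}, so both cases have to be treated.

If $f$ is not lacunary, Theorem \ref{th:main} is a short deduction from the two-point Elliott conjecture. That conjecture was proved with logarithmic weights by Tao \cite{Tao}, at almost all scales by Tao and Ter\"av\"ainen \cite{TT}, and at all scales in a preprint of OpenAI \cite{OAI}. If $f$ is lacunary these results are trivial, and whether two non-zero terms are consecutive depends on an unbounded number of terms between them. The short interval theorem of \cite{MR2} does apply to lacunary functions, but only in intervals where the expected number of non-zero terms tends to infinity. Our main work is to handle intervals where this number is bounded.

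We consider multiplicative functions $g:\N\to\{-1,0,1\}$ satisfying the condition of \cite{MR2}: for some $\alpha>0$,
\begin{equation}\label{eq:H}
\sum_{w<p\le z}\frac{|g(p)|}{p}\ge\alpha\sum_{w<p\le z}\frac1p-O\Big(\frac1{\log w}\Big)\qquad(2\le w\le z).
\end{equation}
Let $n_1<n_2<\cdots$ be the integers where $g$ is non-zero, and let $N(x)$ be the number of them up to $x$.

\begin{thm}\label{th:sparse}
Let $g:\N\to\{-1,0,1\}$ be multiplicative, and assume \eqref{eq:H} and $\sum_{g(p)=0}1/p=\infty$. Fix $r\ge1$ and $t_1,\dots,t_r>0$. Then
\[
\lim_{x\to\infty}\frac1{N(x)}\#\Big\{j\le N(x): n_{j+i}-n_{j+i-1}\le \frac{t_ix}{N(x)}\ \ (1\le i\le r)\Big\}=\prod_{i=1}^r(1-e^{-t_i}).
\]
If also $\sum_{g(p)=-1}1/p=\infty$, then prescribing the signs $g(n_j),\dots,g(n_{j+r})$ in any way multiplies the limit by $2^{-r-1}$.
\end{thm}

For sums of two squares, Freiberg, Kurlberg and Rosenzweig \cite{FKR} derived this law for the gaps from a conjecture of Hardy--Littlewood type. The statement about signs answers, for lacunary forms, the question in \cite{MR} about the entropy of the sequence of signs.

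\begin{cor}\label{cor:normal}
If $f$ as in Theorem \ref{th:main} is lacunary, then every pattern of $k$ signs occurs with frequency $2^{-k}$ among the non-zero $\lambda_f(n)$.
\end{cor}

The idea behind Theorem \ref{th:sparse} is as follows. Suppose that the sign or position of an element of the support could be guessed, with some advantage, from its neighbours. Exchanging small prime factors of this element for primes of almost the same size gives many other elements, with unrelated neighbours, and so many independent guesses. Hence a very sparse random sample of the support already confines a positive proportion of it to a set of small measure. By exchanging larger and larger prime factors we shrink this set until, in a system of intervals holding about $V$ elements, its relative measure is well below $V^{\alpha-1}$. But an upper bound sieve for $V$-tuples loses only a factor $O(V^{1-\alpha})$ for each element, and the sample takes too few values to make up the difference. Every exchange preserves size up to a factor $1+o(1)$, which is why the argument works at a single scale.

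Playing dilations by primes against entropy is the idea of Tao \cite{Tao}, and auxiliary prime factors are used to stay at one scale in \cite{OAI}. Our sampling step is modelled on the bound of Katz and Trevisan \cite{KT} for locally decodable codes. The language of containers and fingerprints comes from \cite{BMS, ST}.

In Section \ref{se:hecke} we deduce Theorem \ref{th:main} and Corollary \ref{cor:normal} from Theorem \ref{th:sparse}. In Section \ref{se:outline} we reduce Theorem \ref{th:sparse} to three propositions, whose proofs occupy Sections \ref{se:dil}--\ref{se:amp}.

\begin{rem}
Two of our inputs are preprints: \cite{MR2} is used for lacunary forms and \cite{OAI} for the others. We obtain no rate of convergence. We also do not prove Corollary \ref{cor:normal} for non-lacunary forms, where our argument would need Elliott's conjecture for more than two factors.
\end{rem}

\section{Proof of Theorem \ref{th:main}}\label{se:hecke}

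The only information about $f$ that we need, apart from multiplicativity, is the following.

\begin{lem}\label{le:primes}
For each real Dirichlet character $\chi$ and all large $y$, there are $\gg y/\log y$ primes $p\in(y,2y]$ with $\chi(p)\lambda_f(p)<0$.
\end{lem}
\begin{proof}
We have the standard estimates
\begin{equation}\label{eq:pnt}
\sum_{p\le y}\chi(p)\lambda_f(p)\log p=o(y),\quad \sum_{p\le y}\lambda_f(p)^2\log p\sim y,\quad \sum_{p\le y}\lambda_f(p)^4\log p\ll y.
\end{equation}
The first two are the prime number theorems for $L(s,f\otimes\chi)$ and the Rankin--Selberg square \cite[Chapter 5]{IK}, prime powers being negligible by \cite[Appendix 2]{Kim}. For the third, note that at unramified primes $\lambda_f(p)^2-1$ is the coefficient of the adjoint lift \cite{GJ}, and apply the Rankin--Selberg prime number theorem to its cuspidal constituents.

By H\"older's inequality $\sum_{y<p\le2y}|\lambda_f(p)|\log p\gg y$. The same bound then holds with $|\lambda_f(p)|-\chi(p)\lambda_f(p)$ in place of $|\lambda_f(p)|$, and Cauchy--Schwarz gives the claim.
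\end{proof}

Write $\mathbb D(g,h;x)^2=\sum_{p\le x}(1-\operatorname{Re}g(p)\overline{h(p)})/p$. We quote the following case of the result on affine correlations in \cite[Section 1]{OAI}.

\begin{lem}\label{le:elliott}
Let $g$ be multiplicative with $|g|\le1$. Suppose that, for every Dirichlet character $\chi$, $\inf_{|t|\le x}\mathbb D(g,\chi(n)n^{it};x)\to\infty$. Then for fixed integers $a\ge1$ and $b'>b\ge0$,
\[
\sum_{n\le x}g(an+b)g(an+b')=o(x).
\]
\end{lem}

For real $g$ the hypothesis holds as soon as $\mathbb D(g,\chi;x)\to\infty$ for every real $\chi$; see \cite[Lemma C.1]{MRT}.

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor:normal}]
Let $g=\sgn\lambda_f$. Lemma \ref{le:primes}, summed over dyadic intervals, gives \eqref{eq:H}, the divergence of $\sum_{g(p)=-1}1/p$, and the hypothesis of Lemma \ref{le:elliott}. If $f$ is lacunary, both assertions follow from Theorem \ref{th:sparse} on letting the $t_i$ tend to infinity.

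Otherwise $N(x)\gg x$, and we must show that $\sum_{n_j\le x}g(n_j)g(n_{j+1})=o(x)$. At most $x/h+1$ of the gaps exceed $h$. So it is enough to show that, for each fixed $l\ge1$,
\begin{equation}\label{eq:gap}
\sum_{n\le x}g(n)g(n+l)\prod_{0<i<l}(1-|g(n+i)|)=o(x).
\end{equation}
For a large integer $w$, the periodic function $\prod_{p\le w}|g((n,p^w))|$ equals $|g(n)|$ unless $p^w\mid n$ for some $p\le w$, or $p^2\mid n$ for some $p>w$, or $p\mid n$ for some $p>w$ with $g(p)=0$. The upper density of these exceptions tends to $0$ as $w\to\infty$. We may therefore replace the product in \eqref{eq:gap} by a periodic function, and apply Lemma \ref{le:elliott} in each residue class.
\end{proof}

\begin{rem}
The proof applies to any real multiplicative function satisfying \eqref{eq:pnt}. This includes the symmetric square of a Maass form of level one (by \cite{Kim}), and self-dual Hecke--Maass cusp forms for $\mathrm{SL}_d(\mathbb Z)$ that satisfy the Ramanujan conjecture. For these the order of magnitude in \cite{Jaa} also becomes an asymptotic formula.
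\end{rem}

\section{Outline of the proof of Theorem \ref{th:sparse}}\label{se:outline}

Let $\cN$ be the support of $g$, let $\cZ=\{p:g(p)=0\}$, and put $\delta(x)=\prod_{p\in\cZ,\,p\le x}(1-1/p)$. We may assume $\alpha\le1/2$, and we write $\kappa=1-\alpha$ and $T=N(x)$. Condition \eqref{eq:H} gives
\begin{equation}\label{eq:density}
T\asymp x\delta(x),\qquad \delta(x^{1/u})\ll u^\kappa\delta(x)\quad(u\ge1,\ x\ge2^u);
\end{equation}
see \cite[Section 1.5]{MR2} for the first estimate. Thus $x/T\to\infty$ and $x/T\ll\log x$.

We give $\R_+$ the measure $d^*y=dy/y$. Integrals, norms and $\meas$ refer to this measure, and $\E$ denotes an average. For a bounded interval $I$ of positive length put
\[
I[y]=\{z>0:T\log(z/y)\in I\},
\]
so that $I[\phi y]=\phi I[y]$. A set $E$ of integers is called \emph{periodic} if it has a period with no prime factor in $\cZ$; its density is $d(E)$. Implied constants may depend on $g$, on $r$, and on the intervals $I_0,\dots,I_r$ fixed below.

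We begin with two lemmas. The first is an upper bound sieve, with the singular series averaged as in Gallagher \cite{Gal}. The dependence on $j$ is essential.

\begin{lem}\label{le:sieve}
There is a constant $C$, depending only on $g$, with the following property. Fix $j\ge1$ and, for $i\le j$, a rational $\phi_i>0$, a real $c_i>0$, an interval $I_i$ and a periodic set $E_i$. Put $\cM_i=\cN\cap E_i\cap(c_ix/100,c_ix]$. Then for large $x$,
\begin{multline*}
\int\#\{(m_1,\dots,m_j):m_i\in\cM_i\cap I_i[\phi_iy],\ \text{the $m_i/\phi_i$ are distinct}\}\dd y\\
\le j^{\kappa j}\prod_{i\le j}\big(Cc_i|I_i|d(E_i)\big).
\end{multline*}
\end{lem}
\begin{proof}
After rescaling $y$ we may assume that the $\phi_i$ are integers. The integrand is supported on an interval of measure at most $5$, which we cover by intervals $[Y,Y+X)$ with $Y\in\N$, $X=\lfloor\sqrt x\rfloor$ and $\sum_Y X/Y\le6$. For $y$ in one of them write $n=\lfloor y\rfloor$ and $m_i=\phi_in+h_i$. Then $h_i$ is within a bounded distance of $\phi_iYI_i/T$. So it lies in an interval, depending only on $Y$, of length $2c_i|I_i|x/T\to\infty$. Distinctness means that
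\[
v(h)=\prod_{i<l}(\phi_ih_l-\phi_lh_i)\ne0.
\]

Let $w$ be large in terms of the fixed data. Let $W$ be a common period of the $E_i$ multiplied by $\prod_{p\in\cZ,\,p\le w}p^2$, and fix the class of $n$ modulo $W$. No $p\in\cZ$ divides an element of $\cN$ exactly once. This fact for $p\le w$, together with $m_i\in E_i$, restricts $h_i$ to a proportion at most $2d(E_i)\delta(w)$ of the classes modulo $W$.

Now fix $h$ and put $z=x^{1/(100j)}$. Each $p\in\cZ\cap(w,z]$ not dividing $v(h)$ excludes a proportion $j/p-j/p^2$ of the classes of $n$ modulo $p^2$. Since $w$ is large, this is a sieve of dimension $j$ whose dimension condition holds with constant $K=2$. At level $x^{1/10}=z^{10j}$, the fundamental lemma \cite[Lemma 6.8]{FI} gives an upper bound with main term at most $1+e^{-j}K^{10}$ times the expected one. The remainder is $O(x^{3/10})$. So the number of surviving $n$ is at most an absolute constant times
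\[
\frac XW\Big(\frac{\delta(z)}{\delta(w)}\Big)^j\prod_{p\mid v(h),\ p>w}\Big(1+\frac{2j}p\Big).
\]

The last product, taken as $0$ if $v(h)=0$, has mean at most $2$ over the $h$ in any class modulo $W$. Indeed, by H\"older's inequality it suffices to treat $\prod_{p\mid v,\,p>w}(1+A/p)$, where $A=A(j)$ and $v\ne0$ is a single factor of $v(h)$. We expand this as a sum over $d\mid v$. Here $d=O(x/T)$, and $d\mid v$ for a proportion $1/d+O(T/x)$ of the $h$, with constants depending on the fixed data. Hence the mean is at most $\prod_{p>w}(1+A/p^2)+o(1)$.

Summing over $h$, the class of $n$ and $Y$, and using $x\delta(z)/T\ll j^\kappa$ from \eqref{eq:density}, we obtain the lemma.
\end{proof}

In particular, for fixed $c$ and $E$ and large $x$,
\begin{equation}\label{eq:one}
|\cN\cap E\cap(cx/100,cx]|\le Cc\,d(E)T.
\end{equation}
Also each moment of $|\cN\cap I[y]|$ over $y\asymp x$ is bounded, which we shall use without comment.

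We call $|g|$ \emph{admissible with mean $1$}. If $\sum_{g(p)=-1}1/p=\infty$, we call $g$ \emph{admissible with mean $0$}. Fix admissible functions $g_0,\dots,g_r$ with means $\beta_0,\dots,\beta_r$, and pairwise disjoint intervals $I_0,\dots,I_r$. Note that $g_0(p)\beta_0=\beta_0$ for $p\notin\cZ$. Put
\[
S_i(y)=\sum_{n\in I_i[y]}g_i(n),\qquad U(y)=\frac{x}{y|I_0|}S_0(y).
\]

\begin{lem}\label{le:MR}
\begin{enumerate}[(i)]
\item For fixed $c>0$ we have $\sum_{n\le cx}g_0(n)=(\beta_0c+o(1))T$.
\item We have $\lim_{c\to\infty}\limsup_{x\to\infty}\int_{cx}^{2cx}|U(y)-\beta_0|\dd y=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\fm(X)=(X\delta(X))^{-1}\sum_{X<n\le2X}g_0(n)$, which is bounded. By \cite[Corollary 1.1]{MR2}, for each $\eta>0$ there is $h_0$ such that, for $h_0\le h\le X$,
\begin{equation}\label{eq:MR}
\Big|\frac1h\sum_{y<n\le y+h/\delta(X)}g_0(n)-\fm(X)\Big|\le\eta
\end{equation}
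for all $y\in[X,2X]$ outside a set of Lebesgue measure $\eta X$.

(i) For $X\le X'\le3X/2$ we can apply \eqref{eq:MR} at $X$ and at $X'$ to the same interval. Since $\delta(X')\sim\delta(X)$, this gives $\fm(X')-\fm(X)\to0$. Summing dyadically,
\[
\sum_{n\le cx}g_0(n)=cx\delta(x)(\fm(x)+o(1)).
\]
This settles the case $g_0=|g|$. If $\beta_0=0$, take a finite set $\cW$ of primes with $g(p)=-1$ for which $A=\sum_{p\in\cW}1/p$ is large. By \eqref{eq:one} and a variance computation modulo $\prod_{p\in\cW} p$, the number of prime factors in $\cW$ differs from $A$ by $O(\sqrt A)$ on average over $\cN\cap(x,2x]$. Also by \eqref{eq:one},
\[
\sum_{x<n\le2x,\ p\mid n}g(n)=-\sum_{x/p<n\le2x/p}g(n)+O(T/p^2)\qquad(p\in\cW).
\]
Summing over $p$ gives $A\fm(x)=-A\fm(x)+O(\sqrt A)$ for large $x$. Hence $\fm(x)\to0$.

(ii) Cut $[cx,2cx]$ into $O(1/\eta)$ pieces, on each of which the length of $I_0[y]$ is constant up to a factor $1+\eta$. On each piece shorten $I_0[y]$ to a constant length $h/\delta(cx)$, where $h\asymp c$. By \eqref{eq:one} this changes $U$ by $O(\eta)$ in mean. For large $c$, part (i) and \eqref{eq:MR} with $\eta^2$ for $\eta$ show that the new function is $\beta_0+O(\eta)$ outside a set of measure $O(\eta)$. Its mean square is $O(1)$ by Lemma \ref{le:sieve}, so that set contributes $O(\sqrt\eta)$.
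\end{proof}

We shall deduce Theorem \ref{th:sparse} from the assertion that, for fixed $1<\xi\le2$,
\begin{equation}\label{eq:goal}
\lim_{x\to\infty}\int_x^{\xi x}\Big(S_0(y)-\beta_0|I_0|\frac yx\Big)S_1(y)\cdots S_r(y)\dd y=0.
\end{equation}
For $r=0$ this follows from Lemma \ref{le:MR}(i), so let $r\ge1$. We first describe the primes that will be exchanged.

\subsection*{Bins and ladders}
The \emph{mass} of a set of primes is the sum of their reciprocals. For an integer $i\geq 1$, the set $\{p\notin\cZ:i<(\log p)^2\le i+1\}$ is called a \emph{bin} if its mass is at least $i^{-2}$. If $p,q$ lie in a bin $\cP$, then
\[
|\log(p/q)|\le1/\log p,\qquad\log|\cP|=\log p+O(\log\log p),
\]
and $\cP$ has mass $O(1/i)$ by the Brun--Titchmarsh inequality. We say that $\cP$ \emph{lies over} $[A,B]$ if $A\le\log p\le B$ for all $p\in\cP$. By \eqref{eq:H}, the bins over $[A,B]$ have total mass at least $\alpha\log(B/A)-O(1/A)$.

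Let $\gamma=\alpha/10$, let $R\ge1$ be an integer, and let $H$ be large. Put
\[
i_0=\Big\lfloor\frac12\sqrt{\frac{\log H}{\log 2}}\Big\rfloor,\quad \ell_0=H,\quad \ell_i=\gamma H2^{-(i+1)^2}\ \ (i\ge1),\quad \gamma_l=\Big(3+\frac lR\Big)\gamma.
\]
The \emph{rungs of height $H$} are the following $J=i_0+1+R$ intervals, in increasing order:
\begin{gather*}
[\ell_i,2^i\ell_i]\quad(i=i_0,\dots,1),\qquad[H,(1+\gamma)H],\\
[2^l(1+\gamma_l)H,\,2^l(1+\gamma_{l+1})H]\quad(l=0,\dots,R-1).
\end{gather*}
A \emph{ladder of height $H$} is a sequence of bins $\cP_1,\dots,\cP_J$ lying over the successive rungs.

Since $\ell_{i_0}=H^{3/4+o(1)}$, all rungs lie in $[H^{2/3},2^{R+1}H]$. The right endpoints of the rungs before $\ell_i$ add up to at most $\ell_i/4$. Those before the $l$-th rung of the last group add up to at most $(1+2\gamma)H+(2^l-1)(1+\gamma_l)H$. Hence every ladder satisfies
\begin{equation}\label{eq:sep}
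|\cP_j|\ge\exp(H^{2/3})\,|\cP_1|\cdots|\cP_{j-1}|.
\end{equation}
The bins over $[\ell_i,2^i\ell_i]$ have mass $\gg i$, and those over any other rung have mass $\gg_R1$. So the integers with a prime factor in every bin of some ladder of height $H$ have density at least $c(R)>0$.

\subsection*{Types and classes}
Let $0<\eps<1$. Proposition \ref{pr:amp} below supplies $R=R(\eps)$. Choose $M$ with $(1-c(R))^M\le\eps^2/2$, and let $L$ be large. We use the heights $H=L^{2^l}$, $0\le l<M$, whose rungs are disjoint. In the proof of \eqref{eq:goal}, and in Sections \ref{se:comp} and \ref{se:amp}, $o(1)$ refers to the limit in which first $x\to\infty$ and then $L\to\infty$. For fixed $L$ we apply Lemma \ref{le:sieve} to only finitely many sets of data, so it holds for all of them at once.

The \emph{base bins} are the bins over $[(\log L)^4,\exp((\log L)^{3/4})]$, and their elements are the \emph{base primes}. For a base bin $\cQ$, let $\pi_\cQ$ be the density of the integers with a prime factor in $\cQ$. Put
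\[
\Lambda=\sum_\cQ\pi_\cQ\asymp(\log L)^{3/4},\qquad s=\lfloor\sqrt L\rfloor,\qquad\Delta=s^\Lambda,\qquad\zeta=\frac1{10r}.
\]
A \emph{type} is a set $\cI$ of base bins with $\big||\cI|-\Lambda\big|\le\Lambda^{2/3}$. Let $\cB_\cI$ be the set of products of one prime from each bin of $\cI$. Its elements agree up to a factor $1+o(1)$. A \emph{core} is an element of $\cN$ with no base prime factor. Let $\cC_\cI$ be the set of cores $m$ with $x<m\min\cB_\cI\le\xi x$, and put
\[
\cN^*=\bigcup_\cI\cB_\cI\cC_\cI,\qquad F_i(y)=\sum_{n\in\cN^*\cap I_i[y]}g_i(n),\qquad F=F_1\cdots F_r.
\]

Call a bin \emph{active} if it is a base bin or lies over a rung of one of our heights. The squares of the masses of the active bins have sum $o(1)$. Together with Chebyshev's inequality, this shows that all integers $n$ outside a periodic set of density $o(1)$ have two properties: no active bin contains two prime factors of $n$, counted with multiplicity, and the base bins containing a prime factor of $n$ form a type. By \eqref{eq:one} and Lemma \ref{le:MR}(i), $\cN^*$ therefore differs from $\cN\cap(x,\xi x]$ in $o(T)$ elements. By H\"older's inequality,
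\begin{equation}\label{eq:FS}
\|F-\mathbf 1_{(x,\xi x]}S_1\cdots S_r\|_2=o(1).
\end{equation}

An integer $n$ with these two properties is \emph{regular} if the active bins containing a prime factor of $n$ include a ladder of one of our heights. Its \emph{class} $\fc$ consists of its type $\cI$ and the lexicographically first such ladder $\cP_1,\dots,\cP_J$. The irregular integers have density at most $\eps^2$. The class depends only on which bins contain a prime factor. So the integers of class $\fc$ are exactly the products
\begin{equation}\label{eq:factor}
bp_1\cdots p_Jm,\qquad b\in\cB_\cI,\quad p_j\in\cP_j,\quad m\in E_\fc,
\end{equation}
where $E_\fc$ is a periodic set of integers coprime to the base primes and to the primes of the ladder. Let $w_\fc$ be the density of the class.

The numbers $bp_1\cdots p_J$ are all $(1+o(1))P$, where $P$ is the least of them. With $C$ as in Lemma \ref{le:sieve}, define for $0\le j\le J$
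\begin{gather*}
\cM=\cN\cap E_\fc\cap\Big(\frac x{4P},\frac{4x}P\Big],\qquad\mu_j=\frac{4C|I_0|d(E_\fc)}P\,|\cP_{j+1}|\cdots|\cP_J|,\\
\psi_j(y)=\mu_j^{-1}\#\{(p_{j+1},\dots,p_J,m)\in\cP_{j+1}\times\dots\times\cP_J\times\cM:p_{j+1}\cdots p_Jm\in I_0[y]\}.
\end{gather*}
Thus an element of $\cM$, with the interval $I_0$, contributes the factor $\mu_J$ in Lemma \ref{le:sieve}, and
\begin{equation}\label{eq:psi}
\int\psi_j\le1,\qquad\psi_{j-1}(y)=\E_{p\in\cP_j}\psi_j(y/p),\qquad|\cB_\cI|\mu_0\asymp w_\fc.
\end{equation}

A class is \emph{heavy} if $w_\fc\ge\Delta^{-\zeta}$. There are $\exp(O_\eps((\log L)^{3/2}))=\Delta^{o(1)}$ classes, so those that are not heavy have total density $o(1)$. Since $|\cB_\cI|\le\exp(L^{o(1)})$, a heavy class has $\mu_0\ge\exp(-\sqrt L)$. By \eqref{eq:sep} it then satisfies
\begin{equation}\label{eq:full}
\mu_{j-1}|\cP_j|\ge1\qquad(1\le j\le J).
\end{equation}

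\subsection*{Containers}
Fix a class. A \emph{container} is a family of measurable sets $\Omega_a\subset\R_+$, indexed by a finite non-empty set $\cA\subset\N$. Its \emph{size} is $\max_a\meas\Omega_a$. Its \emph{weight at level $j$} is $\E_{a\in\cA}\int_{\Omega_a}\psi_j$. Its \emph{pattern} at $Y\in\R_+$ is
\[
\Pi(Y)=\{a\in\cA:Y/a\in\Omega_a\}.
\]
We call the container \emph{cheap} if $\cA$ consists of at most $e^L$ squarefree products of base primes and it has a \emph{fingerprint} in the following sense. This is a measurable map $\Phi$ from $\R_+$ to finite multisets in an alphabet of at most $e^L$ symbols, such that $\Phi(Y)$ determines $\Pi(Y)$ and
\begin{equation}\label{eq:cheap}
\int|\Phi(Y)|\dd Y\le\Delta^{-\zeta}|\cA|\mu_0.
\end{equation}
Here and below, ``determines'' refers to a rule that does not depend on $Y$.

We can now state the three propositions. The first says that averaging over dilations by a bin removes the fluctuations of $U$.

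\begin{prop}\label{pr:dil}
For a bin $\cQ$ with least element $Q$, put $\overline U(y)=\E_{q\in\cQ}\,g_0(q)U(yQ/q)$. Then
\[
\lim_{Q\to\infty}\limsup_{x\to\infty}\int_{x/4}^{4x}|\overline U(y)-\beta_0|\dd y=0.
\]
\end{prop}

For primes $q,q'$ in the same base bin and a class of type $\cI$, define
\[
G(y)=F(y)-g_0(q)g_0(q')F(yq/q'),\qquad\overline G(y)=\E_{b\in\cB_\cI}\,g_0(b)G(by).
\]
The other two propositions together show that if $\overline G$ is small at most real numbers, then it is also small for the measure $\psi_0\dd y$.

\begin{prop}\label{pr:comp}
For every class, $\int\overline G^{\,2}\psi_0\ll1$. If the class is heavy and $\int\overline G^{\,2}\le\Lambda^{-1/2}$, then there is a cheap container of size $o(1)$ whose weight at level $0$ is at least $\int_{|\overline G|\ge\eps}\psi_0-o(1)$. These estimates are uniform in the class and in $q,q'$.
\end{prop}

\begin{prop}\label{pr:amp}
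For each $\eps\in(0,1)$ there are $R$ and $\tau_0>0$ such that the following holds for every fixed $M$, once $L$ and then $x$ are large. For a heavy class, every cheap container of size at most $\tau_0$ has weight less than $\eps^2$ at level $0$.
\end{prop}

\begin{proof}[Proof of \eqref{eq:goal}]
Choose a base bin $\cQ$ with probability $\pi_\cQ/\Lambda$, and then $q,q'\in\cQ$ independently and uniformly. Put
\[
z_\cQ(t)=\E_{p\in\cQ}\,g_0(p)p^{it},\qquad v(t)=\sum_\cQ\pi_\cQ(1-|z_\cQ(t)|^2).
\]
Then
\begin{gather*}
\E\,|1-g_0(q)g_0(q')(q/q')^{it}|^2=2v(t)/\Lambda,\\
\sum_\fc w_\fc\prod_{\cQ\in\cI}|z_\cQ(t)|^2\le\prod_\cQ\big(1-\pi_\cQ+\pi_\cQ|z_\cQ(t)|^2\big)\le e^{-v(t)}.
\end{gather*}
As $2ve^{-v}\le1$, Plancherel's theorem for the Mellin transform gives
\[
\E\sum_\fc w_\fc\int\overline G^{\,2}\le\frac1\Lambda\int F^2\ll\frac1\Lambda.
\]
So the classes that are not heavy, or have $\int\overline G^{\,2}>\Lambda^{-1/2}$, have expected total density $o(1)$. For every other class, Propositions \ref{pr:comp} and \ref{pr:amp} give $\int_{|\overline G|\ge\eps}\psi_0\le2\eps^2$, and hence $\int|\overline G|\psi_0\ll\eps$ by Cauchy--Schwarz.

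Now split the sum $S_0$ in $\int S_0G$ according to the class of $n$, noting that $G$ is supported in $[x/2,3x]$. The irregular $n$ contribute $O(\eps)$, by \eqref{eq:one} and Cauchy--Schwarz. For $n$ as in \eqref{eq:factor} we have $g_0(n)=g_0(b)g_0(n/b)$. Replacing $y$ by $by$ and summing over $b$, we see that the contribution of a class is at most
\[
|\cB_\cI|\mu_0\int|\overline G|\psi_0\ll w_\fc\int|\overline G|\psi_0
\]
in absolute value, and this is always $O(w_\fc)$. Thus $\E|\int S_0G|\ll\eps$, whence
\[
\int S_0F=\E\,g_0(q)g_0(q')\int S_0(yQ/q)F(yQ/q')\dd y+O(\eps),
\]
where $Q=\min\cQ$. Both $Q/q$ and $Q/q'$ are $1+o(1)$. By Proposition \ref{pr:dil} and H\"older's inequality, the main term is
\[
|I_0|\,\E\,g_0(q')\int\frac yx\,\overline U(y)F(yQ/q')\dd y+o(1)=\beta_0|I_0|\int\frac yxF(y)\dd y+o(1).
\]
In view of \eqref{eq:FS}, the integral in \eqref{eq:goal} is $O(\eps)$ for large $x$, and $\eps$ was arbitrary.
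\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sparse}]
We prove the statement with signs; for the other, take every $g_i=|g|$. By partial summation in $\xi$, \eqref{eq:goal} remains true with any power of $y/x$ inserted. Removing one factor at a time, we get
\[
\int_x^{\xi x}S_0\cdots S_r\dd y\longrightarrow\int_1^\xi\prod_{i=0}^r(\beta_i|I_i|u)\dd u.
\]
The indicator of $g(n)=\pm1$ is $(|g(n)|\pm g(n))/2$. Hence, for tuples $(m_0,\dots,m_r)$ of distinct elements of $\cN$ with prescribed signs,
\begin{multline}\label{eq:corr}
\int_x^{2x}\#\Big\{(m_i):\Big(\frac yx,T\log\frac{m_0}y,\dots,T\log\frac{m_r}y\Big)\in\mathcal R\Big\}\dd y\\
\longrightarrow\int_{\mathcal R}\Big(\frac u2\Big)^{r+1}\dd u\,dv_0\cdots dv_r
\end{multline}
whenever $\mathcal R\subset[1,2]\times\R^{r+1}$ is a box whose last $r+1$ sides are disjoint. By Lemma \ref{le:sieve}, a bounded part of the $\eta$-neighbourhood of the diagonals $v_i=v_l$ contributes $O(\eta)$. So \eqref{eq:corr} holds for every $r$ and every bounded Jordan measurable $\mathcal R$.

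Take the region $0\le v_0\le1$, $0<u(v_i-v_{i-1})\le t_i$. Up to $o(1)$, the left side is then $1/T$ times the number of tuples with the given signs, $x<m_0\le2x$ and $0<m_i-m_{i-1}\le t_ix/T$. To make the $m_i$ consecutive, apply inclusion--exclusion to the other elements of $\cN$ between $m_0$ and $m_r$. By \eqref{eq:corr} with $r+k$ for $r$, the $k$-th term inserts the factor $(-u(v_r-v_0))^k/k!$ on the right. The partial sums are alternately upper and lower bounds, so the limit for consecutive tuples is
\[
2^{-r-1}\int_1^2\prod_{i=1}^r\Big(\int_0^{t_i/u}ue^{-uv}\,dv\Big)du=2^{-r-1}\prod_{i=1}^r(1-e^{-t_i}).
\]
Finally replace $x$ by $x/2^l$ and sum over $l\ge1$, using $N(x/2^l)\sim N(x)/2^l$ for fixed $l$ and the continuity of the limit in the $t_i$.
\end{proof}

\section{Proof of Proposition \ref{pr:dil}}\label{se:dil}

By \eqref{eq:H} there is a constant $K\ge16$ such that, for large $v$, the primes outside $\cZ$ in $[v,Kv]$ have mass $\asymp1/\log v$. Put
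\[
\mathcal L(c)=\int_{cx}^{Kcx}|\overline U(y)-\beta_0|\dd y.
\]
We must bound $\mathcal L(1/4)$. The next lemma is a local form of Elliott's dual Tur\'an--Kubilius inequality \cite{Ell}.

\begin{lem}\label{le:TK}
Fix $c\ge1/4$ and a finite set $\cW$ of primes outside $\cZ$, of mass $A\ge1$. If $Q$ and then $x$ are large enough, then
\[
\sum_{p\in\cW}\frac{|\mathcal L(c)-\mathcal L(c/p)|}p\ll\sqrt A,
\]
with a constant independent of $c$ and $\cW$.
\end{lem}
\begin{proof}
All integrals here are over $[cx,Kcx]$. Let $W=\prod_{p\in\cW}p$. For $a$ modulo $W$, let $V_a(y)$ be $W$ times the contribution of the $n\equiv a$ to $\overline U(y)$. Then $V_a\ll WX/(c|\cQ|)$, where $X(y)$ counts the pairs $(q,n)\in\cQ\times\cN$ with $n\equiv a$ and $qn\in I_0[Qy]$.

In $\int X^2$, the terms with $qn\ne q'n'$ contribute $O((c|\cQ|/W)^2)$ by Lemma \ref{le:sieve}. If $qn=q'n'$ then $q=q'$ or $q'\mid n$, so these terms contribute $O(c|\cQ|)$ by \eqref{eq:one}. Hence $\int V_a^2\ll1$ once $|\cQ|\ge W^2$.

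The functions $a\mapsto p\mathbf 1_{p\mid a}-1$ are orthogonal, with mean square $p-1$. By Bessel's inequality,
\[
\sum_{p\in\cW}\frac1p\int\big|\E_a(p\mathbf 1_{p\mid a}-1)V_a\big|^2\le\E_a\int V_a^2\ll1.
\]
Now $\E_aV_a=\overline U$. Also $\E_a\,p\mathbf 1_{p\mid a}V_a(y)$ equals $g_0(p)\overline U(y/p)$, apart from an error caused by multiples of $p^2$, whose $L^1$ norm is $O(1/p)$ by \eqref{eq:one}. Since $|g_0(p)\overline U-\beta_0|=|\overline U-\beta_0|$, the lemma follows by Cauchy--Schwarz.
\end{proof}

Let $\eta>0$. By Lemma \ref{le:MR}(ii) and the triangle inequality, there is $c\ge1$, independent of $\cQ$, such that $\mathcal L(c)\le\eta$ for large $x$. Take $B_1$ large in terms of $c$, and $B_2$ much larger. Let $\cW$ and $\cW'$ be the sets of primes outside $\cZ$ in $(B_1,B_2]$ and $(B_1/K,4KcB_2]$. Their masses are $A$ and $A+O(1)$, where $A$ can be made as large as we wish. We claim that
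\[
\sum_{p\in\cW}\frac{\mathcal L(1/(4p))}p\ll\sum_{p\in\cW'}\frac{\mathcal L(c/p)}p.
\]
Both sides are integrals of $|\overline U(y)-\beta_0|$ against a weight. Put $v=x/(4y)$. The weight on the left vanishes unless $B_1/K<v\le B_2$, and is then $O(1/\log v)$. For these $v$ the weight on the right is the mass of the primes outside $\cZ$ in $[4cv,4Kcv]$, which is $\gg1/\log v$. This proves the claim.

Applying Lemma \ref{le:TK} to both sides gives $\mathcal L(1/4)\ll\eta+A^{-1/2}$, and the proposition follows.

\section{Proof of Proposition \ref{pr:comp}}\label{se:comp}

Write $\cB=\cB_\cI$, and let $\phi$ stand for either $1$ or $q/q'$. Consider the measure
\[
d\nu=\big(\psi_0(y)+\mathbf 1_{[x/4,4x]}(y\min\cB)\big)\dd y,
\]
of total mass $O(1)$. Let $X(y)=\sum_{i=1}^r|\cN^*\cap I_i[y]|$, so that $|F|\le X^r$. For $b\in\cB$, the function $X(\phi by)$ is supported where the indicator above equals $1$. Given $\phi$, call $b$ \emph{bad at $y$} if some integer counted by $X(\phi by)$ has a prime factor in common with $b$. For each $b$ and each fixed $h\ge1$,
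\begin{equation}\label{eq:nu}
\int X(\phi by)^h\,d\nu\ll_h1,\qquad\nu\{y:b\text{ is bad at }y\}\ll\sum_{p\mid b}\frac1p=o(1).
\end{equation}
Both bounds follow from Lemma \ref{le:sieve}. For the part of $\nu$ involving $\psi_0$, fix $p_1,\dots,p_J$ and include $m\in\cM\cap I_0[y/(p_1\cdots p_J)]$ as one more variable. The lemma applies because $I_0$ is disjoint from $I_1,\dots,I_r$, so that $p_1\cdots p_Jm\ne n/(\phi b)$ for every $n$ counted by $X(\phi by)$. The first assertion of the proposition follows from \eqref{eq:nu}.

Let $\cD$ be the set of squarefree products of exactly $s$ primes from each base bin. Define $\cA$ in the same way, but with $s+1$ primes from each bin of $\cI$. Every base bin has more than $s^2$ elements, and every product of at most $s+1$ primes from each base bin is at most $\exp(L^{1/2+o(1)})$. Each $a\in\cA$ has $(s+1)^{|\cI|}=\Delta^{1+o(1)}$ divisors in $\cB$, and we write $\E_{b\mid a}$ for the average over them. Note that $\E_a\E_{b\mid a}=\E_{b\in\cB}$.

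For a real function $k$ on $\cB$ of mean zero,
\begin{equation}\label{eq:var}
\E_a\big(\E_{b\mid a}k(b)\big)^2\le\frac1{s+1}\,\E_bk(b)^2.
\end{equation}
To see this, consider the passage from $b$ to a random multiple $a$, and then to a random divisor $b'$. It acts independently on the bins of $\cI$. On each bin it keeps the prime with probability $1/(s+1)$, and otherwise moves to a uniformly chosen different prime. So its eigenvalues on functions of mean zero lie in $[0,1/(s+1)]$.

Next, retain each core independently with probability $\theta=\Delta^{-1/(4r)}$. Let $\widetilde F_i$ be $\theta^{-1}$ times the part of $F_i$ that comes from integers whose core is retained, and let $\widetilde F=\widetilde F_1\cdots\widetilde F_r$.

Suppose that $cm$ and $c'm$, with the same core $m$, are counted by $X(\phi by)$ and $X(\phi b'y)$ respectively. Then $cb'/(c'b)=1+O(1/T)$. These four integers are bounded in terms of $L$, so $cb'=c'b$. If $b=b'$, then $c=c'$. If $b\ne b'$, some prime divides $b$ but not $b'$; it then divides $c$, and $b$ is bad.

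Consequently the random variable $\widetilde F(\phi by)$ has mean $F(\phi by)$, and its absolute value has mean at most $X(\phi by)^r$. Moreover these variables are independent as $b$ runs over the values that are not bad. Since $|\widetilde F|\le\Delta^{1/4}X^r$, the expected value of $|\E_{b\mid a}g_0(b)(\widetilde F-F)(\phi by)|$ is at most
\[
2\,\E_{b\mid a}\mathbf 1_{b\text{ bad}}X(\phi by)^r+\Delta^{-1/4+o(1)}\big(\E_{b\mid a}X(\phi by)^{2r}\big)^{1/2}.
\]
Define
\[
\widetilde G_a(y)=\E_{b\mid a}\,g_0(b)\big(\widetilde F(by)-g_0(q)g_0(q')\widetilde F(byq/q')\big).
\]
The last bound, with \eqref{eq:nu} and \eqref{eq:var}, shows that in expectation
\begin{equation}\label{eq:approx}
\E_a\int|\widetilde G_a-\overline G|\,d\nu=o(1).
\end{equation}

We now define $\Phi(Y)$. Let $1\le i\le r$, let $\phi\in\{1,q/q'\}$, let $\cI'$ be any type, and let $v$ belong to the product set $\cD\cB_{\cI'}$. For each retained $m\in\cC_{\cI'}$ with $vm\in I_i[\phi Y]$, put one copy of the symbol $(i,\phi,v,g(m))$ into $\Phi(Y)$. The alphabet has at most $e^L$ symbols, and $v$ determines $\cI'$. For $d\in\cD$,
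\[
\widetilde F_i(\phi Y/d)=\theta^{-1}\sum_{\cI'}\sum_{c\in\cB_{\cI'}}g_i(c)\sum_{\substack{m\in\cC_{\cI'}\text{ retained}\\ cdm\in I_i[\phi Y]}}g_i(m),
\]
and this is determined by $\Phi(Y)$. Since $a/b\in\cD$ whenever $b\mid a$, the multiset $\Phi(Y)$ determines $\widetilde G_a(Y/a)$ for all $a\in\cA$.

The fingerprint is short because the product sets are small. A bin $\cQ\in\cI'$ contributes to $|\cD\cB_{\cI'}|$ a factor of at most
\[
\binom{|\cQ|}{s+1}+s\binom{|\cQ|}s\le\frac{2|\cQ|}s\binom{|\cQ|}s.
\]
Hence $|\cD\cB_{\cI'}|\le\Delta^{-1+o(1)}|\cD||\cB_{\cI'}|$. As $\sum_{\cI'}|\cB_{\cI'}||\cC_{\cI'}|=|\cN^*|\ll T$, the expected value of $\int|\Phi|$ is at most $\theta\Delta^{-1+o(1)}|\cD|$. On the other hand $|\cA|=\Delta^{-1+o(1)}|\cD||\cB|$. The class is heavy, so \eqref{eq:psi} gives $|\cA|\mu_0\ge\Delta^{-1-\zeta+o(1)}|\cD|$. Since $1/(4r)>2\zeta$, Markov's inequality lets us fix the retained cores so that \eqref{eq:cheap} and \eqref{eq:approx} both hold.

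Put $\Omega_a=\{y:|\widetilde G_a(y)|\ge\eps/2\}$. This is a cheap container. By \eqref{eq:approx}, its weight at level $0$ is at least $\int_{|\overline G|\ge\eps}\psi_0-o(1)$. By \eqref{eq:approx} and the hypothesis on $\overline G$, we have $\E_a\meas\Omega_a\le\rho$ for some $\rho=o(1)$. Finally, replace by the empty set each $\Omega_a$ of measure greater than $\sqrt\rho$. The container remains cheap, loses weight at most $\sqrt\rho$, and now has size $o(1)$.

\section{Proof of Proposition \ref{pr:amp}}\label{se:amp}

Fix a heavy class, whose ladder has height $H$. We shall move a container up the ladder, making it smaller at each step. This rests on the following estimate.

\begin{lem}\label{le:spread}
Let $1\le j\le J$ and $1/|\cP_j|\le\rho\le1$. If $\Omega\subset\R_+$ is a random set with $\E\meas\Omega\le\rho$, then
\[
\E\int\psi_{j-1}(v)\,\E_{q\in\cP_j}\mathbf 1_\Omega(v/q)\dd v\ll\rho\log(3/\rho).
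\]
\end{lem}
\begin{proof}
By \eqref{eq:psi}, the left side is $\E\int_\Omega\E_{p,q\in\cP_j}\psi_j(yq/p)\dd y$. The terms $p=q$ contribute at most $1/|\cP_j|$. The others give $\E\int_\Omega X/\mu$, where $\mu=\mu_{j-1}|\cP_j|$ and $X(y)$ counts the tuples $(p,q,p_{j+1},\dots,p_J,m)$ with $p\ne q$ and
\[
pp_{j+1}\cdots p_Jm/q\in I_0[y].
\]
Distinct tuples give distinct rationals, since $m$ is coprime to the primes of the ladder. So Lemma \ref{le:sieve} gives $\int X(X-1)\cdots(X-h+1)\le(h\mu)^h$. The support of $X$ has measure $O(1)$, and $\mu\ge1$ by \eqref{eq:full}. Hence $\|X/\mu\|_h\ll h$, and H\"older's inequality gives $\E\int_\Omega X/\mu\ll h\rho^{1-1/h}$. Take $h=\lceil\log(3/\rho)\rceil$.
\end{proof}

\begin{lem}\label{le:step}
There is a constant $C_1\geq 1$ with the following property. Let $\cP=\cP_j$. Take a container with pattern $\Pi$, size at most $\tau\le1/3$ and weight $\sigma$ at level $j-1$, whose indices $a\in\cA$ have no prime factor in $\cP$. Let $1\le t\le k$ be integers and $0<\eta<1$, and suppose that
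\[
k^2\le\eta|\cP|,\qquad\tilde\tau:=C_1k^4\eta^{-2}\tau\log(1/\tau)\le1.
\]
Then there is a container, indexed by the products of an element of $\cA$ and $k$ distinct primes of $\cP$, such that:
\begin{enumerate}[(i)]
\item its size is at most $\tilde\tau\max(\tilde\tau^{t-1},1/|\cP|)$;
\item its weight at level $j$ is at least $\sigma-t/k-3\eta$, and at least $\sigma^2-3\eta$ if $t=k=2$;
\item its pattern at $Y$ is determined by the $\Pi(Y/d)$, where $d$ runs over the products of $k-1$ primes of $\cP$, repetitions allowed.
\end{enumerate}
\end{lem}
\begin{proof}
Put $K=C_1k^3\eta^{-1}\log(1/\tau)$ and $\rho_u=\max(\tilde\tau^u,1/|\cP|)$. Fix $a\in\cA$, and choose $\mathbf q=(q_1,\dots,q_k)\in\cP^k$ uniformly. We define sets $B(i,u)$ for $0\le i\le k$ and $0\le u\le t$, with $B(i,u)$ depending only on $a,q_1,\dots,q_i$. Let $B(i,0)=\R_+$, let $B(0,u)=\emptyset$ for $u\ge1$, and let
\begin{align*}
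W_{i,u}(v)&=\E_{q\in\cP}\mathbf 1_{B(i,u)}(v/q),\\
B(i+1,u+1)&=B(i,u+1)\cup\{y\in B(i,u):q_{i+1}y\in\Omega_a,\ W_{i,u}(q_{i+1}y)\le K\rho_u\}.
\end{align*}
On average over $q_{i+1}$, the set in braces has measure
\[
\int_{\Omega_a}W_{i,u}\mathbf 1_{W_{i,u}\le K\rho_u}\le K\rho_u\tau.
\]
Summing over $i$ gives
\begin{equation}\label{eq:B}
\E\meas B(i,u+1)\le kK\tau\rho_u=\eta\tilde\tau\rho_u\le\rho_{u+1}.
\end{equation}

The condition on $W_{i,u}$ always holds if $u=0$. If $1\le u<t$, then \eqref{eq:psi}, \eqref{eq:B}, Lemma \ref{le:spread} and Markov's inequality give
\[
\E\int\psi_j(y)\mathbf 1_{W_{i,u}(q_{i+1}y)>K\rho_u}\dd y=\E\int\psi_{j-1}\mathbf 1_{W_{i,u}>K\rho_u}\ll\frac{\log(3/\rho_u)}K.
\]
This is at most $\eta/k^2$ if $C_1$ is large, since $\rho_u\ge\tau^k$. So all the conditions on the $W_{i,u}$ hold outside a set of pairs $(\mathbf q,y)$ of measure at most $\eta$, where $y$ is weighted by $\psi_j$. When they hold, $y\in B(k,t)$ as soon as at least $t$ of the numbers $q_iy$ lie in $\Omega_a$.

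Let $\varphi_a(y)=\E_{q\in\cP}\mathbf 1_{\Omega_a}(qy)$, so that $\E_a\int\varphi_a\psi_j=\sigma$. The probability that at least $t$ of the $q_iy$ lie in $\Omega_a$ is at least $\varphi_a(y)-t/k$, and equals $\varphi_a(y)^2$ if $t=k=2$. Hence $\E_a\E_{\mathbf q}\int_{B(k,t)}\psi_j$ is at least $\sigma-t/k-\eta$. If $t=k=2$, it is at least $\sigma^2-\eta$ by Cauchy--Schwarz.

Discard $\mathbf q$ if it has a repeated entry, or if $\meas B(k,t)>\tilde\tau\rho_{t-1}$. Each event has probability at most $\eta$, the second by \eqref{eq:B}. To the index $aq_1\cdots q_k$ assign the set $B(k,t)$ that has the largest integral of $\psi_j$ among the remaining orderings of these primes. If no ordering remains, assign the empty set. This gives (i) and (ii).

For (iii) we show by induction on $i\ge1$ that, for given $a,q_1,\dots,q_i$ and $u$, whether $Y/(aq_1\cdots q_i)\in B(i,u)$ is determined by the $\Pi(Y/d)$ with $d$ a product of $i-1$ primes of $\cP$. The case $i=1$ is clear. Let $y=Y/(aq_1\cdots q_{i+1})$. Membership of $y$ in $B(i,u)$ and $B(i,u+1)$ is covered by the inductive hypothesis at $Y/q_{i+1}$. The condition $q_{i+1}y\in\Omega_a$ says that $a\in\Pi(Y/(q_1\cdots q_i))$. The value $W_{i,u}(q_{i+1}y)$ is covered by the inductive hypothesis at the points $Y/q$, $q\in\cP$. This completes the induction, and (iii) follows because the choice of orderings does not depend on $Y$.
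\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:amp}]
Put $\sigma=\eps^2$ and $\tau_0=e^{-D_0}$, with $D_0$ large in terms of $\sigma$. Suppose that a cheap container, with index set $\cA$ and fingerprint $\Phi$, has size at most $\tau_0$ and weight at least $\sigma$. We apply Lemma \ref{le:step} for $j=1,\dots,J$ in turn.

For $j\le i_0+1$, write $i=i_0+1-j$, so that the $j$-th rung starts at $\ell_i$. Take
\begin{gather*}
D_j=\min\big(D_{j-1}^{1.01},(1-\gamma)\ell_i\big),\qquad\eta_j=\frac{\sigma}{20\cdot2^i}+\frac1{D_{j-1}},\\
t_j=\lceil2D_j/D_{j-1}\rceil,\qquad k_j=\lceil t_j/\eta_j\rceil.
\end{gather*}
Then $D_j\ge2D_{j-1}$ and $k_j\le D_{j-1}^2\le H^2$. The lemma applies with $\tau=e^{-D_{j-1}}$, and $\tilde\tau\le e^{-D_{j-1}/2}$. As $|\cP_j|\ge e^{D_j}$, the new size is at most $e^{-D_j}$. The weight lost in all these steps is at most $4\sum\eta_j\le\sigma/2$.

The first term of the minimum can be the smaller one for only $O(\log\log H)$ initial steps. Once the second term is the smaller, it remains so, because $\ell_{i-1}/\ell_i\ll4^i=H^{o(1)}$ and $\ell_i\ge H^{2/3}$. Thus $D_{i_0+1}=(1-\gamma)H$. Up to and including the step at which the change occurs, $k_j\ll_\sigma H^{0.01+o(1)}$ and $\log|\cP_j|\le H^{3/4+o(1)}$. After it, $k_j\ll_\sigma8^i$ and $\log|\cP_j|\ll2^{-i^2}H$. Therefore
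\begin{equation}\label{eq:cost}
\sum_{j\le i_0+1}k_j\log|\cP_j|\le C_\sigma H,
\end{equation}
where $C_\sigma$ does not depend on $R$ or $M$. Since $\kappa(1+4\gamma)<1-\gamma$, we may choose $R$ so that
\begin{equation}\label{eq:R}
\kappa\big(C_\sigma+2+2^R(1+4\gamma)\big)\le2^R(1-\gamma)-2.
\end{equation}

In the last $R$ steps take $t_j=k_j=2$ and $\eta_j=1/H$. The $l$-th of these bins, for $0\le l<R$, has at least $\exp(2^lH)$ elements. So each step squares our bound for the size, up to a factor $H^{O_R(1)}$. We arrive at a container with index set $\cA'$ and pattern $\Pi'$, of weight $\gg_\sigma1$ at level $J$ and size at most $e^{-D}$, where
\[
D=2^R(1-\gamma)H-O_R(\log H).
\]

Put
\[
V=|\cA'|\mu_J=|\cA|\mu_0\prod_{j\le J}\frac1{|\cP_j|}\binom{|\cP_j|}{k_j}.
\]
We have $V\ge\mu_0(|\cP_J|-1)/2\ge e^{H/2}$. By \eqref{eq:cost}, and since $|\cA|\le e^L$ and $\mu_0\ll1$, we also have $\log V\le(C_\sigma+2+2^R(1+4\gamma))H$. So \eqref{eq:R} gives
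\begin{equation}\label{eq:win}
V^\kappa e^{-D}\le e^{-H}.
\end{equation}

Let $\cE$ be the set of products of $k_j-1$ primes from each $\cP_j$, repetitions allowed. Then $\log|\cE|\ll_\sigma H$. By Lemma \ref{le:step}(iii), $\Pi'(Y)$ is determined by the multisets $\Phi(Y/d)$, $d\in\cE$. Let $Z(Y)$ be their total size. We have
\[
\binom{|\cP_j|+k_j-2}{k_j-1}\le\frac{2k_j}{|\cP_j|}\binom{|\cP_j|}{k_j},
\]
and $\prod_j2k_j\le H^{3J}=\Delta^{o(1)}$. Hence \eqref{eq:cheap} gives
\begin{equation}\label{eq:Z}
\int Z\le\Delta^{-\zeta}|\cE||\cA|\mu_0\le\Delta^{-\zeta+o(1)}V\le V/H^3.
\end{equation}

For $\mathcal S\subset\cA'$, let $X_{\mathcal S}(Y)$ be the number of $(a,m)\in\mathcal S\times\cM$ with $am\in I_0[Y]$. The products $am$ are distinct, so Lemma \ref{le:sieve} gives
\begin{equation}\label{eq:tail}
\int\binom{X_{\mathcal S}}h\le\frac{(h^\kappa|\mathcal S|\mu_J)^h}{h!}\le\big(e\,h^{\kappa-1}|\mathcal S|\mu_J\big)^h\qquad(1\le h\le HV).
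\end{equation}
Let $X(Y)=X_{\Pi'(Y)}(Y)$. Then $\int X$ is $V$ times the weight of the final container, so $\int X\gg_\sigma V$. We obtain a contradiction by splitting this integral into four parts.

\begin{enumerate}[(a)]
\item The $Y$ with $X>HV$ contribute at most $(HV)^{-1}\int X_{\cA'}^2\ll V/H$, by \eqref{eq:tail} with $h=1,2$.
\item The $Y$ with $X\le H^2Z$ contribute at most $V/H$, by \eqref{eq:Z}.
\item The $Y$ with $X\le HV$ and $X^{1-\kappa}\le e^3|\Pi'|\mu_J$ contribute at most
\[
e^3(HV)^\kappa\mu_J\int|\Pi'|\le e^3(HV)^\kappa Ve^{-D}\ll V/H,
\]
by \eqref{eq:win}.
\item For every other $Y$ we have $X(Y)=h$ with $1\le h\le HV$, $Z(Y)<h/H^2$ and $|\Pi'(Y)|\mu_J<e^{-3}h^{1-\kappa}$. Given $h$, the bound for $Z$ leaves at most $(e^L|\cE|+1)^{h/H^2}\le e^h$ possible values $\mathcal S$ of $\Pi'(Y)$. For each value that occurs, \eqref{eq:tail} shows that $X_{\mathcal S}\ge h$ on a set of measure at most $e^{-2h}$. So these $Y$ contribute at most $\sum_hhe^{-h}\ll1$.
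\end{enumerate}

Altogether $\int X\ll V/H$, which is impossible for large $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015), 669--709.

\bibitem{Ell} P. D. T. A. Elliott, \emph{Duality in analytic number theory}, Cambridge University Press, 1997.

\bibitem{EK} P. D. T. A. Elliott and J. Kish, \emph{Harmonic analysis on the positive rationals II: multiplicative functions and Maass forms}, arXiv:1405.7132.

\bibitem{FKR} T. Freiberg, P. Kurlberg and L. Rosenzweig, \emph{Poisson distribution for gaps between sums of two squares and level spacings for toral point scatterers}, Commun. Number Theory Phys. 11 (2017), 837--877.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem{Gal} P. X. Gallagher, \emph{On the distribution of primes in short intervals}, Mathematika 23 (1976), 4--9.

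\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Jaa} J. J\"a\"asaari, \emph{On the number of Hecke eigenvalues of the same sign on $\mathrm{GL}_n$}, arXiv:2609.10446.

\bibitem{KT} J. Katz and L. Trevisan, \emph{On the efficiency of local decoding procedures for error-correcting codes}, Proc. 32nd ACM Symposium on Theory of Computing (2000), 80--86.

\bibitem{Kim} H. H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with appendices by D. Ramakrishnan and by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.

\bibitem{KLSW} E. Kowalski, Y.-K. Lau, K. Soundararajan and J. Wu, \emph{On modular signs}, Math. Proc. Cambridge Philos. Soc. 149 (2010), 389--411.

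\bibitem{LW} Y.-K. Lau and J. Wu, \emph{The number of Hecke eigenvalues of same signs}, Math. Z. 263 (2009), 959--970.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Sign changes of Hecke eigenvalues}, Geom. Funct. Anal. 25 (2015), 1937--1955.

\bibitem{MR2} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals II}, arXiv:2007.04290.

\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l{} and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory 9 (2015), 2167--2196.

\bibitem{OAI} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, September 24, 2026, \texttt{github.com/openai/math}.

\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015), 925--992.

\bibitem{Serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. Inst. Hautes \'Etudes Sci. 54 (1981), 123--201.

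\bibitem{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.

\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{The structure of correlations of multiplicative functions at almost all scales, with applications to the Chowla and Elliott conjectures}, Algebra Number Theory 13 (2019), 2103--2150.

\end{thebibliography}
\end{document}
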